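\documentclass[oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nod}{\mathcal{N}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A spherical cap theorem for Willmore surfaces]{A spherical cap theorem for Willmore surfaces and the Willmore flow at a clamped boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

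\begin{abstract}
We prove that a compact, embedded, orientable Willmore surface in $\R^3$ which is clamped to a round circle at a constant angle is a spherical cap or a flat disc. Nothing is assumed about genus, energy or symmetry. The proof rests on a Liouville theorem for Willmore surfaces bounded by a line, which also applies to the Willmore flow with arbitrary Dirichlet boundary conditions. If the initial surface is embedded and orientable, and the interior of the surface never hits the boundary curve, then every blow-up at the scale of maximal curvature is a complete Willmore surface without boundary.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f\colon\Sigma\to\R^3$ be a smooth immersion of an oriented surface with boundary. We write $\nu$ for its unit normal, $\mu$ for the induced measure, $A_{ij}=\langle\partial^2_{ij}f,\nu\rangle$ for the second fundamental form, $H=\frac12\operatorname{tr}A$ for the mean curvature and $A^0$ for the trace-free part of $A$. The outward unit conormal along $\partial\Sigma$, viewed as a vector in $\R^3$, is denoted by $\eta$. Critical points of the \emph{Willmore energy} $\W(f)=\int_\Sigma H^2\dd\mu$ solve
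\begin{equation}\label{eq:willmore}
\Delta H+|A^0|^2H=0
\end{equation}
and are called \emph{Willmore surfaces}. The \emph{Dirichlet}, or \emph{clamped}, boundary conditions prescribe $f$ and $\eta$ on $\partial\Sigma$. The associated \emph{Willmore flow} is
\begin{equation}\label{eq:flow}
\begin{cases}
\partial_tf=-(\Delta H+|A^0|^2H)\nu&\text{in }[0,T)\times\Sigma,\\
f(0,\cdot)=f_0&\text{in }\Sigma,\\
f=f_0,\quad\eta=\eta_{f_0}&\text{on }[0,T)\times\partial\Sigma.
\end{cases}
\end{equation}

For closed surfaces, Kuwert and Sch\"atzle \cite{KS01,KS02,KS04} showed that a singularity of the flow can be rescaled to a complete, non-flat Willmore surface of finite total curvature. The study of such limits underlies their convergence theorem for spheres below $8\pi$, the singular examples of Blatt \cite{Bl} and the classification of Lamm and Nguyen \cite{LN}. The problem \eqref{eq:flow} was taken up by Schlierf \cite{Sch1,Sch2}, who proved convergence below explicit energy thresholds for cylindrical surfaces of revolution. In that class, singularities can only form where the surface approaches the axis or leaves every bounded set.

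Without symmetry, there is a further possibility. The curvature might concentrate at the boundary, and the rescaled surfaces would then converge to a Willmore surface which is clamped to a straight line. The results on closed surfaces say nothing about such a limit. An inversion turns the line into a circle, so one is led to the most basic uniqueness question for the Dirichlet problem: \emph{which Willmore surfaces are clamped to a round circle at a constant angle?} Here, constant angle means that $\eta$ is invariant under the rotations about the axis of the circle.

Palmer \cite{Pa} showed that the only solutions of disc type are spherical caps and flat discs. Dall'Acqua \cite{DA} proved that Willmore graphs with zero Dirichlet data over strictly star-shaped domains are flat. Both proofs use the topology of the disc. Pozzetta \cite{Po} showed that $\W$ has no minimizer among surfaces of given positive genus spanning a circle. However, a blow-up may have handles and need not minimize. Our first result answers the question for embedded orientable surfaces of every genus.

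\begin{theorem}\label{thm:cap}
Let $\Sigma\subseteq\R^3$ be a compact, connected, embedded, orientable Willmore surface whose boundary is a round circle, and suppose that the contact angle along the circle is constant. Then $\Sigma$ is a spherical cap or a flat disc.
\end{theorem}

The statement resembles the spherical cap problem for surfaces of constant mean curvature, cf.\ \cite{Ko,BEMR,Ka}. A closer relative is the theorem of Hardt and Simon \cite{HS} that an embedded orientable minimal surface in $\mathbb S^3$ bounded by a great circle is a hemisphere. That theorem governs boundary regularity for the oriented Plateau problem and, as shown by White \cite{Wh}, for mean curvature flow. Our second result is a counterpart for \eqref{eq:flow}. It holds for arbitrary boundary data, topology and energy. For $t<T$, set
\[
K(t)=\max_{[0,t]\times\Sigma}|A|.
\]

\begin{theorem}\label{thm:flow}
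Let $\Sigma$ be compact and oriented, let $0<T\le\infty$, and let $f$ be a smooth solution of \eqref{eq:flow} such that $f_0$ is an embedding and
\begin{equation}\label{eq:miss}
f(t,\Int\Sigma)\cap f_0(\partial\Sigma)=\emptyset\quad\text{for all }t\in[0,T).
\end{equation}
Suppose that $K(t)\to\infty$ as $t\nearrow T$. Then, for every $R>0$,
\begin{equation}\label{eq:main}
\lim_{t\nearrow T}\ \frac1{K(t)}\max\Big\{|A|(t,p):\dist_{f(t)}(p,\partial\Sigma)\le\frac R{K(t)}\Big\}=0.
\end{equation}
Moreover, if $t_j\nearrow T$ and $|A|(t_j,p_j)\ge cK(t_j)$ for some $c>0$, then a subsequence of the immersions $K(t_j)\big(f(t_j,\cdot)-f(t_j,p_j)\big)$, based at $p_j$, converges locally smoothly to a complete, properly immersed, non-flat Willmore surface \emph{without boundary} and with $\int|A|^2\dd\mu<\infty$.
\end{theorem}

Thus the singularity models are of the same kind as for closed surfaces. Condition \eqref{eq:miss} holds if the flow stays embedded, but it also allows self-intersections in the interior. By Lemma~\ref{lem:area}, it is automatic if
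\begin{equation}\label{eq:energy}
\W(f_0)<6\pi-2\sup_{p\in f_0(\partial\Sigma)}\int_{\partial\Sigma}\frac{\langle\eta,f_0-p\rangle}{|f_0-p|^2}\dd s.
\end{equation}
For Willmore surfaces, we obtain a version of \eqref{eq:main} which is uniform in the genus, see Theorem~\ref{thm:static}. We also obtain a topological obstruction to convergence.

\begin{corollary}\label{cor:nonconv}
Let $\Sigma$ be compact, connected and oriented, of positive genus, and let $f_0$ be an embedding which is clamped to a round circle at a constant angle. Then no solution of \eqref{eq:flow} satisfying \eqref{eq:miss} exists for all time with $|A|+|f|$ uniformly bounded.
\end{corollary}

All of these statements follow from the next theorem. Let $L=\R e_1$. The term \emph{unlinked} is explained in Definition~\ref{def:unlinked}. Essentially, it says that no loop on the surface winds around $L$.

\begin{theorem}\label{thm:liouville}
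Let $\Sigma$ be connected and oriented, and let $f\colon\Sigma\to\R^3$ be a proper Willmore immersion which maps $\partial\Sigma$ diffeomorphically onto $L$, with $\eta\equiv-e_3$. Assume that
\begin{equation}\label{eq:hyp}
\sup_\Sigma|A|<\infty,\qquad\W(f)<\infty,\qquad\sup_{R\ge1}R^{-2}\mu(\{|f|\le R\})<\infty.
\end{equation}
If $f$ is unlinked, then $f$ is a diffeomorphism onto the half-plane $\R e_1+[0,\infty)e_3$.
\end{theorem}

No bound on the topology or on the total curvature is required.

The proof has two steps. Firstly, a Pohozaev identity gives $H=0$ on the boundary, as in \cite{Pa,DA}. It follows that the surface is minimal for the hyperbolic metrics of the two half-spaces on either side of a plane through $L$. Willmore surfaces of this kind go back to Babich and Bobenko \cite{BB}. They may cross the ideal boundary many times, and the maximum principle fails at each crossing, as a round sphere shows. The second step gets around this. The Willmore conservation law for translations is smooth across the ideal boundary and, up to an exact form, it equals the flux of a hyperbolic Killing field. We integrate it over the region where the angle around $L$ is positive. Since the surface is unlinked, that angle is single-valued, and all boundary terms turn out to have the same sign. The use of the angle around the boundary is an idea of Hardt and Simon \cite{HS}, and sign arguments for fluxes are classical for constant mean curvature, cf.\ \cite{BEMR}.

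In Section~\ref{sec:prelim}, we collect conservation laws, linking properties and area bounds. Theorem~\ref{thm:liouville} is proved in Section~\ref{sec:liouville}, and Theorem~\ref{thm:cap} is deduced in Section~\ref{sec:cap}. Section~\ref{sec:flow} treats the flow and ends with a discussion of what our results leave open.

\section{Preliminaries}\label{sec:prelim}

We write $x_i=\langle f,e_i\rangle$ and $\nu_i=\langle\nu,e_i\rangle$ and identify tangent vectors with vectors in $\R^3$. Thus $\nabla x_i=e_i-\nu_i\nu$. With our conventions, $\partial_X\nu=-AX$ for tangent vectors $X$, and
\begin{equation}\label{eq:laplace}
\Delta x_i=2H\nu_i,\qquad\Delta\nu_i=-|A|^2\nu_i-2\langle\nabla H,\nabla x_i\rangle.
\end{equation}

\subsection{Conservation laws and analyticity}

The first identity below is the divergence form of \eqref{eq:willmore}, cf.\ \cite{Ri}. The function $Z$ is a component of the conformal Gauss map of \cite{Br}.

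\begin{lemma}\label{lem:cons}
Let $f$ be a Willmore surface, and set
\[
V_i=\nu_i\nabla H-H\nabla\nu_i-H^2\nabla x_i,\qquad Z=\nu_3+x_3H.
\]
Then $\Div V_i=0$ and $\Delta Z+|A^0|^2Z=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:laplace} and $|A^0|^2=|A|^2-2H^2$, one has $\Div V_i=\nu_i(\Delta H+|A^0|^2H)$ and $\Delta Z=-|A^0|^2\nu_3+x_3\Delta H$. Now use \eqref{eq:willmore}.
\end{proof}

\begin{remark}\label{rem:analytic}
Written for a graph, \eqref{eq:willmore} is an analytic elliptic equation. By \cite{Mo}, smooth solutions are real-analytic, and they extend analytically across an analytic boundary carrying analytic Dirichlet data. We use two consequences for connected Willmore surfaces with such a boundary.
\begin{enumerate}[(a)]
\item An analytic solution of $\Delta u+|A^0|^2u=0$ with $u=\partial_\eta u=0$ on $\partial\Sigma$ vanishes identically.
\item The zero set of a non-zero analytic function is locally a finite union of points and analytic arcs of finite length, cf.\ \cite{BM}. In particular, the divergence theorem holds on domains bounded by such sets.
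\end{enumerate}
\end{remark}

\subsection{Linking}

\begin{lemma}\label{lem:link}
Let $\Sigma$ be compact and oriented, and let $f\colon[0,T)\times\Sigma\to\R^3$ be a smooth family of immersions which is fixed on $\partial\Sigma$, starts at an embedding $f_0$ and satisfies \eqref{eq:miss}. Then, for every $t$ and every loop $c$ in $\Int\Sigma$, the linking number of $f(t,c)$ with the oriented boundary $f_0(\partial\Sigma)$ is zero.
\end{lemma}

\begin{proof}
Pushing $f_0(c)$ slightly along $\nu$ gives a loop disjoint from $f_0(\Sigma)$. Its linking number with the boundary is its intersection number with $f_0(\Sigma)$, which is zero. By \eqref{eq:miss}, the linking number does not depend on $t$.
\end{proof}

In a limit, the interior may touch the boundary curve. We therefore use a notion which allows for this.

\begin{definition}\label{def:unlinked}
Let $f\colon\Sigma\to\R^3$ be an immersion such that $\Lambda=f(\partial\Sigma)$ is a line or a circle. We call $f$ \emph{unlinked} if it is the $C^1_{\mathrm{loc}}$-limit on $\Int\Sigma$ of maps $g_j$ with the following property. For each compact $Q\subseteq\Int\Sigma$ and all large $j$, the map $g_j$ is defined near $Q$, the set $g_j(Q)$ is disjoint from $\Lambda$, and $g_j$ maps every loop in $Q$ to a loop having linking number zero with $\Lambda$.
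\end{definition}

By Lemma~\ref{lem:link}, an embedding of a compact oriented surface bounded by a circle is unlinked.

\subsection{Area bounds}

The following is a form of Simon's monotonicity formula \cite{Si}, cf.\ \cite{NP} for surfaces with boundary.

\begin{lemma}\label{lem:area}
Let $\Sigma$ be compact and suppose that $f$ embeds $\partial\Sigma$ onto a smooth curve $\gamma$. Then
\begin{equation}\label{eq:area}
\mu(\{|f-p|\le r\})\le C(\gamma)(1+\W(f))\,r^2\quad\text{for all }p\in\R^3,\ r>0.
\end{equation}
If an interior point of $\Sigma$ is mapped to $p\in\gamma$, then $\W(f)\ge6\pi-2\int_{\partial\Sigma}\frac{\langle\eta,f-p\rangle}{|f-p|^2}\dd s$.
\end{lemma}

\begin{proof}
For $X=\frac{f-p}{r^2+|f-p|^2}$, one has $\Div_\Sigma X=\frac{2r^2}{(r^2+|f-p|^2)^2}+2\langle X,\nu\rangle^2$. The first variation formula and $-2H\langle X,\nu\rangle-2\langle X,\nu\rangle^2\le\frac12H^2$ give
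\begin{equation}\label{eq:mono}
\int_\Sigma\frac{2r^2}{(r^2+|f-p|^2)^2}\dd\mu\le\frac12\W(f)+\int_{\partial\Sigma}\frac{\langle\eta,f-p\rangle}{r^2+|f-p|^2}\dd s.
\end{equation}
Let $d=\dist(p,\gamma)$, and let $s$ be arc-length measured from a nearest point of $\gamma$. For $|s|\le s_0(\gamma)$, we have $|f-p|\ge c(d+|s|)$ and, since $\eta$ is normal to $\gamma$, also $|\langle\eta,f-p\rangle|\le d+Cs^2$. On the rest of $\gamma$, we have $|f-p|\ge c$. So the last integral in \eqref{eq:mono} is at most $C(\gamma)$, and \eqref{eq:area} follows.

For the second claim, let $r\searrow0$. On the left of \eqref{eq:mono}, an interior preimage of $p$ contributes $2\pi$ and the boundary preimage contributes $\pi$. The boundary integral converges by dominated convergence.
\end{proof}

Since $\W$ does not increase along \eqref{eq:flow}, it follows that \eqref{eq:energy} implies \eqref{eq:miss}.

\section{Willmore surfaces clamped to a line}\label{sec:liouville}

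Throughout this section, $f$ is as in Theorem~\ref{thm:liouville}. That $f$ is unlinked is used only from Lemma~\ref{lem:index} on. Fix a smooth cut-off function $\psi\colon\R\to[0,1]$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$. For $R\ge1$, let $\psi_R=\psi(|f|/R)$ and $\Sigma_R=\{R\le|f|\le2R\}$. By \eqref{eq:hyp}, the derivatives of $\psi_R$ are supported in $\Sigma_R$, and
\begin{equation}\label{eq:cutoff}
|\nabla\psi_R|+|\Delta\psi_R|\le\frac CR,\qquad\|\nabla\psi_R\|_{L^2}+\|\Delta\psi_R\|_{L^2}\le C.
\end{equation}

\subsection{Minimality in hyperbolic space}

\begin{proposition}\label{prop:hyp}
One has $H=0$ on $\partial\Sigma$, $\nabla H\in L^2(\Sigma)$, and
\begin{equation}\label{eq:hypmin}
\nu_3+x_3H=0\quad\text{on }\Sigma.
\end{equation}
\end{proposition}

Equation \eqref{eq:hypmin} says that, away from $\{x_3=0\}$, the surface is minimal for the metric $x_3^{-2}|\mathrm dx|^2$.

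\begin{proof}
Along $\partial\Sigma$, the tangent plane is spanned by $e_1,e_3$, and $\nu$ is constant. Hence $A(e_1,\cdot)=0$ and $A(e_3,e_3)=2H$. Consequently, on $\partial\Sigma$,
\begin{equation}\label{eq:bdry}
\nu_3=0,\qquad\partial_\eta\nu_3=2H,\qquad\partial_\eta x_3=-1,\qquad\langle V_3,\eta\rangle=-H^2.
\end{equation}
We test $\Div V_3=0$ with $\psi_R$ and integrate the term containing $\nabla H$ by parts once more. As $\nu_3=0$ on $\partial\Sigma$, this gives
\[
\int_{\partial\Sigma}\psi_RH^2\dd s=\int_\Sigma\Big(2H\langle\nabla\nu_3,\nabla\psi_R\rangle+H\nu_3\Delta\psi_R+H^2\langle\nabla x_3,\nabla\psi_R\rangle\Big)\dd\mu.
\]
Since $|A|$ is bounded, \eqref{eq:cutoff} bounds the right-hand side by $C\|H\|_{L^2(\Sigma_R)}$, which tends to zero as $R\to\infty$. So $H=0$ on $\partial\Sigma$.

By \eqref{eq:bdry}, we now have $Z=0$ and $\partial_\eta Z=H=0$ on $\partial\Sigma$. Lemma~\ref{lem:cons} and Remark~\ref{rem:analytic}(a) yield \eqref{eq:hypmin}. Finally, testing \eqref{eq:willmore} with $\psi_R^2H$ gives
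\[
\int_\Sigma\psi_R^2|\nabla H|^2\dd\mu\le\int_\Sigma\big(2\psi_R^2|A^0|^2+4|\nabla\psi_R|^2\big)H^2\dd\mu\le C\,\W(f).\qedhere
\]
\end{proof}

Since $|V_2|\le|\nabla H|+C|H|$, we have $|V_2|\in L^2(\Sigma)$, and \eqref{eq:cutoff} implies
\begin{equation}\label{eq:decay}
\int_\Sigma|V_2|\,|\nabla\psi_R|\dd\mu\to0\quad\text{as }R\to\infty.
\end{equation}
The next identity relates the smooth field $V_2$ to the hyperbolic flux $x_3^{-2}\nabla x_2$. Let $JX=\nu\times X$ denote rotation by a right angle in the tangent plane.

\begin{lemma}\label{lem:flux}
On $\{x_3\ne0\}$, one has
\begin{equation}\label{eq:flux}
V_2=\frac{\nabla x_2}{x_3^2}-J\nabla F,\qquad\text{where }F=\frac{\nu_1}{x_3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $AJ+JA=2HJ$, we have $\nu\times\partial_X\nu=-JAX=-\partial_{JX}\nu-2HJX$ for tangent vectors $X$. The first component of this identity reads
\[
\nu_2\nabla\nu_3-\nu_3\nabla\nu_2=J\nabla\nu_1+2HJ\nabla x_1.
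\]
Moreover, $J\nabla x_i=\nu\times e_i$ gives $J\nabla x_1=\nu_3\nabla x_2-\nu_2\nabla x_3$ and $J\nabla x_3=\nu_2\nabla x_1-\nu_1\nabla x_2$. Inserting $H=-\nu_3/x_3$ into the definition of $V_2$, we find
\begin{align*}
V_2&=-\frac{\nu_2\nabla\nu_3-\nu_3\nabla\nu_2}{x_3}-\frac{\nu_3J\nabla x_1}{x_3^2}
=-\frac{J\nabla\nu_1}{x_3}+\frac{\nu_3J\nabla x_1}{x_3^2}\\
&=-J\nabla F+\frac{\nu_3J\nabla x_1-\nu_1J\nabla x_3}{x_3^2}.
\end{align*}
As $\sum_i\nu_i\nabla x_i=0$, the last numerator equals $(\nu_1^2+\nu_2^2+\nu_3^2)\nabla x_2=\nabla x_2$.
\end{proof}

\subsection{Crossing the ideal boundary}

Let $\Gamma=\{x_3=0\}\subseteq\Sigma$. By \eqref{eq:hypmin}, $\nu_3=0$ and $\nabla x_3=e_3$ on $\Gamma$. So $\Gamma$ is a properly embedded analytic one-manifold, and $\partial\Sigma$ is one of its components. On each component, $x_2$ either has isolated zeros or vanishes identically. In the latter case, we call the component \emph{straight}. In particular, $\partial\Sigma$ is straight.

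Suppose that $q\in\Gamma$ and that $x_2$ and its derivative along $\Gamma$ vanish at $q$. Then $\Sigma$ is near $q$ an analytic graph $x_2=v(x_1,x_3)$ with $Dv(q)=0$. Reversing $\nu$ does not change $V_2$ or $|F|$, so we may assume in local computations that $\nu_2>0$. Equation \eqref{eq:hypmin} becomes
\begin{equation}\label{eq:graph}
\partial_3v=x_3H\sqrt{1+|Dv|^2}.
\end{equation}
Thus $\partial_3v(\cdot,0)=0$ and $\partial_3^2v(q)=H(q)=\frac12(\partial_1^2v+\partial_3^2v)(q)$, so that
\begin{equation}\label{eq:umbilic}
D^2v(q)=H(q)\,\mathrm{Id}.
\end{equation}
On a straight component, $v(\cdot,0)=0$, and \eqref{eq:umbilic} forces $H=0$ there. By \eqref{eq:graph}, there is therefore a function $h$ on each straight component with
\begin{equation}\label{eq:h}
v=h\,x_3^3+O(x_3^4),\qquad H=3h\,x_3+O(x_3^2),\qquad\langle V_2,\nabla x_3\rangle=3h\ \text{ on }\Gamma.
\end{equation}

We now encode the angle around $L$ by an integer, which counts half-turns.

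\begin{lemma}\label{lem:index}
There is a locally constant function $N\colon\Sigma\setminus\Gamma\to\Z$ with the following properties.
\begin{enumerate}[(a)]
\item $N$ is even on $\{x_3>0\}$ and odd on $\{x_3<0\}$, and $N=0$ near $\partial\Sigma$.
\item Let $\Gamma_0\ne\partial\Sigma$ be a component of $\Gamma$, and let $N^\pm$ be the values of $N$ on the side $\pm x_3>0$ of $\Gamma_0$. Then $\varepsilon=N^--N^+\in\{-1,1\}$, and $\varepsilon x_2\ge0$ on $\Gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g_j$ be as in Definition~\ref{def:unlinked}, with components $x_i^j$. Fix a point $q_0$ in the component of $\Sigma\setminus\Gamma$ adjacent to $\partial\Sigma$, so that $x_3(q_0)>0$. On each compact connected subsurface of $\Int\Sigma$ containing $q_0$, and for large $j$, the vanishing of the linking numbers allows us to write
\[
(x_3^j,x_2^j)=\rho_j(\cos\theta_j,\sin\theta_j),\qquad\rho_j>0,
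\]
with a continuous real function $\theta_j$ satisfying $|\theta_j(q_0)|<\frac\pi2$. Where $x_3^j\ne0$, let $N_j$ be the integer nearest to $\theta_j/\pi$. It is even exactly where $x_3^j>0$. For large $j$, it is constant on any given compact connected subset of $\Sigma\setminus\Gamma$.

Take $q\in\Gamma\setminus\partial\Sigma$ and a short arc through $q$ which is transversal to $\Gamma$. By the $C^1$-convergence, $x_3^j$ has exactly one zero $q_j$ on this arc, and $q_j\to q$. So $N_j$ jumps there by $\varepsilon_j=N_j^--N_j^+=\pm1$, and $\theta_j(q_j)=\pi(N_j^++\varepsilon_j/2)$. As $N_j^+$ is even, this gives $\varepsilon_jx_2^j(q_j)>0$.

Any point of $\Sigma\setminus\Gamma$ can be joined to $q_0$ by a path which crosses $\Gamma$ finitely often and transversally. Hence $N_j$ is bounded at each such point. A diagonal subsequence is eventually constant on each of the countably many components of $\Sigma\setminus\Gamma$, and its limit $N$ satisfies (a) and (b).
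\end{proof}

\begin{lemma}\label{lem:F}
Let $q\in\Gamma$. If $q_k\to q$ with $x_2(q_k)=0$ and $x_3(q_k)>0$, then $F(q_k)\to0$.
\end{lemma}

\begin{proof}
We have $x_2(q)=0$. By Lemma~\ref{lem:index}(b), $x_2$ does not change sign along $\Gamma$ near $q$. So $\Sigma$ is near $q$ a graph as above, and $v_0=v(\cdot,0)$ does not change sign. Being analytic, $v_0$ vanishes identically or to even order. In either case, $|v_0'|^2\le C|v_0|$ near $q$.

If $H(q)\ne0$, then $q$ is an isolated zero of $v$ by \eqref{eq:umbilic}, which is excluded. Hence $D^2v(q)=0$. Since $\partial_3v(\cdot,0)=0$, we obtain near $q$
\[
v=v_0(x_1)+o(x_3^2),\qquad\partial_1v=v_0'(x_1)+O(x_3^2).
\]
At $q_k$, we have $v=0$. Thus $v_0=o(x_3^2)$, hence $v_0'=o(x_3)$, and so $|\nu_1|\le|\partial_1v|=o(x_3)$.
\end{proof}

\subsection{The flux argument}

\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
The main point is to show that $h\le0$ on $\partial\Sigma$. This is clear if $x_2\equiv0$, so assume otherwise. Consider the open subsets
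\[
D_0=\{N=0,\ x_2>0\},\qquad D_1=\{N\ge1\}
\]
of $\Sigma\setminus\Gamma$, and let $\chi$ be the indicator function of $D_0\cup D_1$. Up to a null set, this union is the region where the angle around $L$ is positive.

The boundary of $D_1$ lies in $\Gamma$. The boundary of $D_0$ consists of a subset of $\Gamma$ and of a part $\Nod\subseteq\{x_2=0,\ x_3>0\}$. By Remark~\ref{rem:analytic}(b), $\Nod$ is a locally finite union of analytic arcs of finite length. Let $n$ be the outer unit normal of $D_0$ along $\Nod$, and orient $\Nod$ by $\tau=Jn$. An arc with $D_0$ on both sides is counted twice, with opposite orientations. Then $\Nod$ is a chain whose boundary lies in $\Gamma$, and
\begin{equation}\label{eq:normal}
\langle\nabla x_2,n\rangle=-|\nabla x_2|\quad\text{on }\Nod.
\end{equation}

Let $\chi^\pm$ be the limits of $\chi$ on $\Gamma$ from the side $\pm x_3>0$, with $\chi^-=0$ on $\partial\Sigma$. Set $\zeta=\psi_R^2$. Since $\Div V_2=0$, the divergence theorem gives
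\begin{equation}\label{eq:div}
\int_\Sigma\chi\langle V_2,\nabla\zeta\rangle\dd\mu=\int_\Gamma\zeta\,(\chi^--\chi^+)\langle V_2,\nabla x_3\rangle\dd s+\int_\Nod\zeta\langle V_2,n\rangle\dd s.
\end{equation}

\textbf{Step 1:} The integral over $\Gamma$. We claim that
\begin{equation}\label{eq:step1}
\int_\Gamma\zeta\,(\chi^--\chi^+)\langle V_2,\nabla x_3\rangle\dd s\le-3\int_{\partial\Sigma}\zeta\,h^+\dd s,
\end{equation}
where $h^+=\max\{h,0\}$. Recall that $N^+$ is even. At a point of $\Gamma$ with $x_2>0$, we have $N^-=N^++1$, and each of $\chi^+$, $\chi^-$ equals $1$ exactly if $N^+\ge0$. At a point with $x_2<0$, we have $N^-=N^+-1$, and each of them equals $1$ exactly if $N^+\ge2$. So only straight components contribute.

On a straight component with $N^+\ne0$, the integers $N^+$ and $N^-$ are both positive or both negative, and again $\chi^+=\chi^-$. On a straight component with $N^+=0$, \eqref{eq:h} shows that $\chi^+=1$ where $h>0$, and that $\chi^+=0$ where $h<0$. Whatever the value of $\chi^-$, it follows that
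\[
(\chi^--\chi^+)\langle V_2,\nabla x_3\rangle=3h\,(\chi^--\chi^+)\le0.
\]
On $\partial\Sigma$, this expression equals $-3h^+$. This proves \eqref{eq:step1}.

\textbf{Step 2:} The integral over $\Nod$. By \eqref{eq:flux} and \eqref{eq:normal},
\[
\langle V_2,n\rangle=-\frac{|\nabla x_2|}{x_3^2}+\partial_\tau F\quad\text{on }\Nod.
\]
We multiply by $\zeta$ and integrate by parts, first over $\Nod\cap\{x_3>\delta\}$ and then letting $\delta\searrow0$. The terms at vertices of $\Nod$ in $\{x_3>0\}$ cancel. Those at the finitely many ends on $\Gamma$ tend to zero by Lemma~\ref{lem:F}. As $V_2$ and $F$ are bounded on $\Nod\cap\operatorname{spt}\zeta$, the first integral on the right below is finite, and
\[
\int_\Nod\zeta\langle V_2,n\rangle\dd s=-\int_\Nod\zeta\frac{|\nabla x_2|}{x_3^2}\dd s-\int_\Nod F\,\partial_\tau\zeta\dd s.
\]
Since $\nu_1^2\le1-\nu_2^2=|\nabla x_2|^2$, Young's inequality gives
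\[
|F\,\partial_\tau\zeta|\le2\psi_R|\nabla\psi_R|\frac{|\nabla x_2|}{x_3}\le\zeta\frac{|\nabla x_2|}{x_3^2}+|\nabla\psi_R|^2|\nabla x_2|.
\]
Therefore,
\begin{equation}\label{eq:step2}
\int_\Nod\zeta\langle V_2,n\rangle\dd s\le\frac C{R^2}\int_\Nod\psi_{2R}|\nabla x_2|\dd s.
\end{equation}
To estimate the last integral, apply the divergence theorem to $\psi_{2R}\nabla x_2$ on $D_0$. There is no contribution from $\Gamma$, because $\langle\nabla x_2,\nabla x_3\rangle=-\nu_2\nu_3=0$ there. By \eqref{eq:normal}, \eqref{eq:laplace} and \eqref{eq:hyp},
\begin{equation}\label{eq:step3}
\int_\Nod\psi_{2R}|\nabla x_2|\dd s\le\int_\Sigma\big(2|H|\psi_{2R}+|\nabla\psi_{2R}|\big)\dd\mu\le CR.
\end{equation}

\textbf{Step 3:} Conclusion. Combining \eqref{eq:div}, \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, we find
\[
3\int_{\partial\Sigma}\psi_R^2\,h^+\dd s\le2\int_\Sigma|V_2|\,|\nabla\psi_R|\dd\mu+\frac CR.
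\]
By \eqref{eq:decay}, the right-hand side tends to zero as $R\to\infty$. Hence $h\le0$ on $\partial\Sigma$.

The reflection $x_2\mapsto-x_2$ preserves all hypotheses and changes the sign of $h$. So $h=0$ on $\partial\Sigma$. By \eqref{eq:h}, both $H$ and $\partial_\eta H$ vanish there, and Remark~\ref{rem:analytic}(a) gives $H\equiv0$. Now \eqref{eq:hypmin} shows that $\nu_3\equiv0$. Thus $e_3$ is everywhere tangent and $Ae_3=0$, which together with $H=0$ gives $A\equiv0$.

So $f$ is a proper local isometry into the plane $\{x_2=0\}$. The component of $\{x_3>0\}$ adjacent to $\partial\Sigma$ covers the open half-plane, and is therefore mapped diffeomorphically onto it. Its union with $\partial\Sigma$ is open and closed in $\Sigma$, hence equal to $\Sigma$.
\end{proof}

\section{The spherical cap theorem}\label{sec:cap}

By Lemma~\ref{lem:link}, Theorem~\ref{thm:cap} is a special case of the following statement.

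\begin{theorem}\label{thm:cap2}
Let $\Sigma$ be compact, connected and oriented, and let $f\colon\Sigma\to\R^3$ be a Willmore immersion which maps $\partial\Sigma$ diffeomorphically onto a round circle, with constant contact angle. If $f$ is unlinked, then $f$ is a diffeomorphism onto a spherical cap or a flat disc.
\end{theorem}

\begin{proof}
As the angle is constant, there is a sphere or plane $S$ which is tangent to $f$ along the whole circle. Translate so that the origin lies on the circle. The set $f^{-1}(0)$ is finite. On the connected surface $\Sigma\setminus f^{-1}(0)$, consider the proper immersion $\tilde f=f/|f|^2$.

It is a Willmore surface by conformal invariance, and it is unlinked, since the inversion preserves the vanishing of linking numbers. The circle becomes a line, and $S$ becomes a plane which is tangent to $\tilde f$ along that line. After a rigid motion, the boundary conditions of Theorem~\ref{thm:liouville} hold.

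The principal curvatures and area elements of $f$ and $\tilde f$ are related by
\[
\tilde k_i=\pm\big(|f|^2k_i+2\langle f,\nu\rangle\big),\qquad\dd\tilde\mu=|f|^{-4}\dd\mu.
\]
Near $f^{-1}(0)$, we have $\langle f,\nu\rangle=O(|f|^2)$. Hence $|\tilde A|\le C|f|^2$, $\W(\tilde f)\le C\mu(\Sigma)$ and
\[
\tilde\mu(\{|\tilde f|\le R\})=\int_{\{|f|\ge1/R\}}|f|^{-4}\dd\mu\le CR^2.
\]
So \eqref{eq:hyp} holds, and $\tilde f$ is a diffeomorphism onto a half-plane. Inverting back proves the claim.
\end{proof}

\begin{remark}
In particular, if a closed, connected, embedded Willmore surface is tangent to a sphere or plane along a circle which separates the surface, then it is a round sphere. The Clifford torus shows that this fails for non-separating circles.
\end{remark}

\section{Blow-ups of the Willmore flow}\label{sec:flow}

\subsection{Smoothing and compactness}

Fix smooth Dirichlet data on an embedded curve $\gamma$, which may have several components. Set
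\[
M=\sum_{k=0}^3|\nabla^kA|^{1/(k+1)}.
\]
This quantity scales like $|A|$.

\begin{lemma}\label{lem:smooth}
There are constants $\lambda_0,C_0,C_1,\dots$, depending only on the Dirichlet data, with the following property. Let $f\colon[-1,0]\times\Sigma\to\R^3$ be a Willmore flow of a compact surface whose boundary data are the given ones, dilated by a factor $\lambda\ge\lambda_0$. If $M\le1$ on $[-1,0]\times\Sigma$, then $|\nabla^kA|\le C_k$ on $[-\frac12,0]\times\Sigma$ for all $k$.
\end{lemma}

\begin{proof}
For large $\lambda_0$, the part of $\lambda\gamma$ within distance $10$ of any of its points is a single, almost straight arc. All derivatives of this arc, and of the conormal along it, are bounded independently of $\lambda$.

The bound on $M$ controls $|\partial_tf|$ and $|\nabla\partial_tf|$. Hence there is a uniform $\delta>0$ such that, near each $(t_0,p)$ with $t_0\ge-\frac12$ and for $t\in[t_0-\delta^4,t_0]$, the flow is a graph $u$ of small slope over the tangent plane at $(t_0,p)$. The domain of $u$ does not depend on time. It is a disc of radius $\delta$, or the part of such a disc on one side of the projected boundary arc. On this arc, $u$ and $Du$ are smooth and independent of time.

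The function $u$ solves a uniformly parabolic equation
\[
\partial_tu+a^{ijkl}(Du)\,\partial_{ijkl}u=b(Du,D^2u,D^3u)
\]
with smooth $a$ and $b$. The spatial derivatives of $u$ up to order five are bounded, and so are $\partial_tu$ and $D\partial_tu$. By interpolation, $u$ is bounded in a parabolic H\"older space $C^{4+\alpha,1+\alpha/4}$. The interior and boundary Schauder estimates for the Dirichlet problem \cite{So}, applied repeatedly, bound all derivatives on smaller cylinders.
\end{proof}

These graph representations, together with \eqref{eq:area}, yield the usual compactness for pointed immersions, cf.\ \cite{Bre} and \cite[Section 4]{KS01}. Suppose that all $|\nabla^kA|$ and $\W$ are bounded along a sequence $f_j$ whose boundary data are dilated by factors $\lambda_j\ge\lambda_0$, and that the base points are mapped to the origin. Then, for a subsequence, there are a connected oriented surface $\Sigma_\infty$ and embeddings $\varphi_j$ of an exhaustion of $\Sigma_\infty$ such that $f_j\circ\varphi_j$ converges locally smoothly to a complete, proper immersion. The $\varphi_j$ map boundary to boundary and interior to interior. The limit has a boundary if and only if the distance from the base points to the boundary stays bounded.

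\begin{lemma}\label{lem:MK}
For a smooth solution of \eqref{eq:flow} with embedded boundary curve, let $\M(t)=\max_{[0,t]\times\Sigma}M$. Then $K(t)\le\M(t)\le C(1+K(t))$, with $C$ independent of $t$.
\end{lemma}

\begin{proof}
The first inequality is clear. If the second fails, there are $t_j\nearrow T$ and $p_j\in\Sigma$ with $\lambda_j=\M(t_j)=M(t_j,p_j)$ and $\lambda_j/(1+K(t_j))\to\infty$. The flows $\lambda_jf(t_j+\lambda_j^{-4}t,\cdot)$, $t\in[-1,0]$, satisfy the hypotheses of Lemma~\ref{lem:smooth} for large $j$. At $t=0$, all derivatives of their curvatures are bounded, while the curvatures tend to zero uniformly. By interpolation in the graph coordinates, $M$ tends to zero uniformly as well. This contradicts $M(0,p_j)=1$.
\end{proof}

\subsection{Proofs of the results on the flow}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $t_j\nearrow T$ and $\lambda_j=\M(t_j)$. By Lemma~\ref{lem:MK}, $\lambda_j$ is comparable to $K(t_j)$. For base points $q_j\in\Sigma$, consider
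\[
f_j(t,\cdot)=\lambda_j\big(f(t_j+\lambda_j^{-4}t,\cdot)-f(t_j,q_j)\big),\qquad t\in[-1,0].
\]
By Lemma~\ref{lem:smooth}, all derivatives of the curvature of $f_j$ are bounded on $[-\frac12,0]$. So are the space and time derivatives of $\partial_tf_j$.

The boundary conditions give $\frac{\mathrm d}{\mathrm dt}\W=-\int_\Sigma|\partial_tf|^2\dd\mu$. Since $\W(f(t,\cdot))$ has a limit as $t\nearrow T$,
\[
\int_{-1}^0\int_\Sigma|\partial_tf_j|^2\dd\mu\dd t=\W\big(f(t_j-\lambda_j^{-4},\cdot)\big)-\W\big(f(t_j,\cdot)\big)\to0.
\]
Consequently, $\partial_tf_j(0,\cdot)\to0$ uniformly. So a subsequence of $f_j(0,\cdot)$ converges to a complete, proper Willmore immersion $f_\infty\colon\Sigma_\infty\to\R^3$. By \eqref{eq:area} and the scale invariance of $\W$, it satisfies \eqref{eq:hyp}.

Suppose now that \eqref{eq:main} fails. Then there are $R,c>0$, times $t_j\nearrow T$ and points $p_j$ with $|A|(t_j,p_j)\ge cK(t_j)$, which lie within distance $R/K(t_j)$ of points $q_j\in\partial\Sigma$. With these base points, $f_\infty$ is not flat.

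Since $\gamma=f_0(\partial\Sigma)$ is smooth and embedded, each fixed ball about the origin meets the rescaled boundary curve in a single arc for large $j$. After a rotation, these arcs converge smoothly to $L$, and their conormals converge to $-e_3$. Thus $f_\infty$ has the boundary values required in Theorem~\ref{thm:liouville}.

\textbf{Claim.} The immersion $f_\infty$ is unlinked.

Write the arcs as graphs $(x_2,x_3)=\gamma_j(x_1)$, where $\gamma_j\to0$ locally smoothly. Let
\[
\Phi_j(x)=\big(x_1,(x_2,x_3)-\gamma_j(x_1)\big),\qquad g_j=\Phi_j\circ f_j(0,\cdot)\circ\varphi_j.
\]
Then $g_j\to f_\infty$ locally smoothly. Let $Q\subseteq\Int\Sigma_\infty$ be compact. For large $j$, the set $g_j(Q)$ is disjoint from $L$ by \eqref{eq:miss}. Moreover, $f_j(0,\varphi_j(Q))$ lies in a fixed ball, which meets the boundary curve only in the arc above. So, for each loop $c$ in $Q$, the linking number of $g_j(c)$ with $L$ equals, up to sign, that of $f(t_j,\varphi_j(c))$ with $\gamma$. This is zero by Lemma~\ref{lem:link}, which proves the claim.

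By Theorem~\ref{thm:liouville}, $f_\infty$ is flat. This contradiction proves \eqref{eq:main}.

Finally, let $|A|(t_j,p_j)\ge cK(t_j)$ and take $q_j=p_j$. By \eqref{eq:main}, $K(t_j)\dist_{f(t_j)}(p_j,\partial\Sigma)\to\infty$. So $f_\infty$ has no boundary, and it is not flat. The geodesic curvature $\kappa_g$ of $\partial\Sigma$ is determined by the Dirichlet data. By the Gauss--Bonnet theorem,
\[
\int_\Sigma|A|^2\dd\mu=4\W(f)-4\pi\chi(\Sigma)+2\int_{\partial\Sigma}\kappa_g\dd s
\]
is bounded along the flow, where $\chi(\Sigma)$ is the Euler characteristic. Hence $f_\infty$ has finite total curvature. Rescaling by $K(t_j)$ instead of $\lambda_j$ changes the limit only by a dilation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonconv}]
Suppose that $T=\infty$ and that $|A|+|f|$ is bounded. By Lemmas~\ref{lem:MK} and~\ref{lem:smooth}, all derivatives of $A$ are bounded for large times. By \eqref{eq:area}, so is the area. Hence, for some $t_j\to\infty$, reparametrizations of $f(t_j,\cdot)$ converge smoothly to an immersion $f_\infty$ of $\Sigma$ with the same Dirichlet data. As in the previous proof, $f_\infty$ is a Willmore surface. It is unlinked by Lemma~\ref{lem:link}. So $\Sigma$ is a disc by Theorem~\ref{thm:cap2}, a contradiction.
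\end{proof}

\begin{remark}
If $\eta$ makes the angle $\alpha$ with the outward radial direction of the circle, then \eqref{eq:energy} reads $\W(f_0)<6\pi-2\pi\cos\alpha$. For $\alpha=0$, such initial data exist in every genus. One inverts a closed surface of energy less than $8\pi$, cf.\ \cite{Ku}, at one of its points and glues a small copy into the flat disc, cf.\ \cite{BK,Po}.
\end{remark}

Since Theorem~\ref{thm:liouville} does not involve the total curvature, the stationary version of \eqref{eq:main} needs no bound on the genus.

\begin{theorem}\label{thm:static}
Fix smooth Dirichlet data on an embedded curve, and let $E,R,\varepsilon>0$. There is $K_0$ with the following property. Let $\Sigma$ be a compact, embedded, orientable Willmore surface of any genus with these data. If $\W(\Sigma)\le E$ and $K=\max_\Sigma|A|\ge K_0$, then $|A|\le\varepsilon K$ at all points within intrinsic distance $R/K$ of $\partial\Sigma$.
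\end{theorem}

\begin{proof}
Regard a sequence of counterexamples with $K\to\infty$ as stationary flows. The constants in Lemmas~\ref{lem:area} and~\ref{lem:smooth} do not depend on the topology. So the proof of Lemma~\ref{lem:MK} shows that $\max M\le CK$ along the sequence. As in the proof of \eqref{eq:main}, a subsequence can then be rescaled to a non-flat limit satisfying the hypotheses of Theorem~\ref{thm:liouville}. This is impossible.
\end{proof}

\begin{remark}
We point out the limits of these results.
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:flow} does not say that the curvature stays bounded near $\partial\Sigma$. A bubble without boundary might still approach the boundary curve, provided that its distance from the curve is large compared with its size.
\item Without \eqref{eq:miss}, Proposition~\ref{prop:hyp} still shows that every blow-up with boundary is minimal in the two hyperbolic half-spaces. We do not know whether non-flat examples which link their boundary exist. Likewise, we do not know whether Theorem~\ref{thm:cap} holds for all immersed, or for non-orientable, surfaces.
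\end{enumerate}
\end{remark}

\end{document}
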